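# Which Ξ-coalescents have a speed of coming down from infinity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limic proved that, under a regularity condition, the number of blocks of a Ξ-coalescent is almost surely asymptotic at time zero to an explicit function v. We remove all assumptions on Ξ. We show that any deterministic speed must be asymptotic to v, and we give necessary and sufficient conditions for a speed to exist, both in probability and almost surely. We also show that every Ξ-coalescent that comes down from infinity has an explicit random speed, and we characterize coming down from infinity by an energy criterion.

## 1. Introduction and results

### Setting

Let $\Delta=\{x_1\ge x_2\ge\dots\ge0:\sum x_i\le1\}$, and write $|x|=\sum x_i$ and $(x,x)=\sum x_i^2$. Let $\Xi$ be any nonzero finite measure on $\Delta$. Put $a=\Xi(\{0\})$ and $\nu(dx)=1_{x\neq0}\,\Xi(dx)/(x,x)$.

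We use the Poisson construction of the Ξ-coalescent [10]. Let $\pi$ be a Poisson process on $(0,\infty)\times\Delta$ with intensity $dt\,\nu(dx)$. At an atom $(t,x)$, each block independently receives colour $i$ with probability $x_i$, or a colour of its own with probability $1-|x|$. Blocks of equal colour merge. In addition, each pair of blocks merges at rate $a$.

Let $N^n_t$ be the number of blocks of the restriction to $\{1,\dots,n\}$, and let $N_t=\lim_nN_t^n$. The coalescent *comes down from infinity* if a.s. $N_t<\infty$ for all $t>0$. It *stays infinite* if a.s. $N_t=\infty$ for all $t$. A deterministic function $w:(0,\infty)\to(0,\infty)$ is a *speed*, in probability or almost surely, if $N_t/w(t)\to1$ in that sense as $t\downarrow0$.

For $q>0$ define
$$\psi_x(q)=\sum_i(e^{-qx_i}-1+qx_i),\qquad F_x(q)=q-\psi_x(q),\qquad z_x(q)=\frac{\psi_x(q)}q,$$
$$\psi(q)=\frac a2q^2+\int\psi_x(q)\,\nu(dx),\qquad\beta(q)=\frac{\psi(q)}q,\qquad u(q,r)=\int_q^r\frac{dp}{\psi(p)}.$$
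An event $x$ reduces $q$ blocks to roughly $F_x(q)$ blocks, so it removes roughly the fraction $z_x(q)$. Put $u(q)=u(q,\infty)$. When $u<\infty$, its inverse $v$ is Limic's *candidate speed*.

### Previous results

Berestycki, Berestycki and Limic [1] proved that $v$ is an almost sure speed for every Λ-coalescent that comes down from infinity. Limic [6] extended this to Ξ-coalescents satisfying $\Xi(\Delta_f)=0$ and
$$\int|x|^2\,\nu(dx)<\infty.\tag{R}$$
Here $\Delta_f$ is the set of $x$ with $x_1+\dots+x_n=1$ for some $n$. She also noted that the case $a>0$ behaves like Kingman's coalescent. For the remaining cases she left open whether a speed exists, in particular when $u=\infty$, and how $N_t$ compares with $2/t$. The later works [7, 8] also assume (R).

González Casanova, Miró Pina, Schertzer and Siri-Jégousse [4] found a class of non-regular coalescents with a random scaling limit. They asked for conditions separating deterministic from stochastic descent from infinity.

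As for coming down from infinity itself, Schweinsberg [10] proved that a condition equivalent to $u<\infty$ is sufficient. It is necessary if $\Xi(\Delta_f)=0$ and $\nu(|x|>1-\varepsilon)<\infty$ for some $\varepsilon>0$, but not in general. Herriger and Möhle [5] improved the sufficient condition and stated a conjecture for the general case.

To my knowledge, neither question has had a necessary and sufficient condition valid for all Ξ.

### New results

Define
$$\theta_x(p)=u(F_x(p),p),\qquad H_q(p)=\int\min\{1,\beta(q)\theta_x(p)\}^2\,\nu(dx),\qquad J(q)=\int_q^\infty\frac{H_q(p)}{\psi(p)}\,dp.$$

**Theorem 1 (speed in probability).** For every Ξ, the following are equivalent.

1. There is a speed in probability.
2. $u<\infty$, and $v$ is a speed in probability.
3. $u<\infty$, and $J(q)\to0$ as $q\to\infty$.

In particular, every speed is asymptotic to $v$. A coalescent with $u=\infty$ has no speed, even if it comes down from infinity.

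If $u<\infty$, then $\beta$ is an increasing bijection of $(0,\infty)$. For $k\ge0$ put $q_k=\beta^{-1}(2^k)$ and define a measure on $(0,1)$ by
$$\mu_k(A)=\int_{q_k}^{q_{k+1}}\nu\{x:z_x(q)\in A\}\,\frac{dq}{\psi(q)}.$$
With $\phi(y)=e^y-1-y$, let
$$h_k(\varepsilon)=\sup\Big\{h\ge0:\int_{(0,\varepsilon]}\phi(hz)\,\mu_k(dz)\le\varepsilon h\Big\}\in[0,\infty].$$

**Theorem 2 (almost sure speed).** For every Ξ, an almost sure speed exists if and only if $u<\infty$ and
$$\sum_k\Big[\mu_k((\varepsilon,1))+e^{-\varepsilon h_k(\varepsilon)}\Big]<\infty\quad\text{for every }\varepsilon>0.\tag{AS}$$
In that case $N_t/v(t)\to1$ almost surely.

Both theorems rest on a law of large numbers that always holds. Let $X^r$ solve
$$X^r_t=r-\frac a2\int_0^t(X^r_s)^2\,ds-\sum_{(s,x)\in\pi,\ s\le t}\psi_x(X^r_{s-}),\tag{1}$$
and put $X_t=\lim_{r\to\infty}X^r_t$. This process depends only on $\pi$, and not on the colours.

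**Theorem 3 (random speed).** For every Ξ and $t>0$, the events $\{N_t<\infty\}$ and $\{X_t<\infty\}$ agree a.s. If the coalescent comes down from infinity, then almost surely, as $t\downarrow0$,
$$N_t/X_t\to1\qquad\text{and}\qquad tN_t\to2/a\in(0,\infty].$$

So Kingman's coalescent is the fastest of all Ξ-coalescents with a given total mass.

For integers $0\le i<j$ put $c(i,j)=\nu\{x:F_x(2^j)\le2^i\}$, and put $c(j,j)=\beta(2^j)$. Let
$$\kappa_l=\inf_\gamma\sum_{i\le j}c(i,j)\gamma_i\gamma_j,$$
where $\gamma$ ranges over the finitely supported probability vectors on $\{l,l+1,\dots\}$.

**Theorem 4 (coming down from infinity).** For every Ξ, the coalescent comes down from infinity if and only if $\kappa_l\to\infty$. It stays infinite if and only if $\kappa_0=0$.

The criteria have simple special cases. Write $V_k=\int z^2\,\mu_k(dz)$.

**Corollary 5.** Suppose $u<\infty$.

(a) If $\sum_kV_k=\int_{q_0}^\infty\psi(q)^{-1}\int z_x(q)^2\,\nu(dx)\,dq$ is finite, then $v$ is an almost sure speed.

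(b) If $\nu(|x|>1-\varepsilon)=0$ for some $\varepsilon>0$, then a speed in probability exists if and only if $V_k\to0$.

Since $z_x(q)\le|x|$, part (a) contains the regular case. The following variant of a family in [6] shows how far (R) is from the true threshold.

**Proposition 6.** Fix $\alpha\in(0,1)$ and a nonincreasing sequence $f_n\in(0,\frac12]$ with $2^nf_n\in\mathbb N$. Let $x^n$ have $2^nf_n$ coordinates equal to $2^{-n}$ and all others zero. Let $\Xi=\sum_{n\ge1}2^{-(1-\alpha)n}\delta_{x^n}$. Then $v$ is finite and does not depend on $(f_n)$. Moreover:

- (R) holds if and only if $\sum2^{\alpha n}f_n<\infty$;
- an almost sure speed exists if and only if $f_n\log n\to0$;
- a speed in probability exists if and only if $f_n\to0$.

**Sources of ideas.** Martingale comparison with $v$ goes back to [1, 6]. A stochastic flow describes the scaling limit in [4]. The form of (AS) is modelled on Nagaev's criterion for the strong law [9], and its necessity uses a restarting argument of Hoffmann-Jørgensen type. The proof of Theorem 4 adapts the classical truncation and maximum principle arguments of potential theory.

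## 2. Preliminaries

### Deterministic estimates

The function $F_x(q)=q(1-|x|)+\sum_i(1-e^{-qx_i})$ is increasing and concave, and vanishes at $0$. The function $(e^{-y}-1+y)/y^2=\int_0^1(1-s)e^{-sy}ds$ is decreasing. Hence
$$g(q)\le g(\lambda q)\le\lambda g(q)\qquad\text{for }\lambda\ge1,\ g\in\{F_x,z_x,\beta\}.\tag{2}$$
Also $\beta$ is continuous and strictly increasing, and $\beta(q)\le\Xi(\Delta)q/2$.

From $1-e^{-y}\ge y/(1+y)$ and Jensen's inequality we get $F_x(q)/q\ge1/(1+q(x,x))$. Thus
$$0\le1/F_x(q)-1/q\le(x,x).\tag{3}$$

By (2), $\psi(p)$ lies between $\psi(q)$ and $(p/q)^2\psi(q)$. Integrating gives
$$\beta(q)|u(p,q)|\ \text{ lies between }\ |1-p/q|\ \text{ and }\ |1-q/p|.\tag{4}$$
In particular, with $z=z_x(p)$ and $\theta=\theta_x(p)$,
$$z\le\beta(p)\theta\le\frac z{1-z},\qquad0\le\theta-\frac z{\beta(p)}\le\theta\min\{1,\beta(p)\theta\}.\tag{5}$$
The last inequality follows from $z\ge y/(1+y)$ with $y=\beta(p)\theta$.

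We also need
$$\tfrac12\theta_x(p)\le\theta_x(p')\le4\theta_x(p)\qquad\text{for }p\le p'\le2p.\tag{6}$$
For the lower bound, apply (2) to $\theta_x(p)=\int_0^{-\log(1-z_x(p))}ds/\beta(pe^{-s})$. If $z_x(p)\le1/4$, the upper bound follows from (2) and (5). Otherwise $\theta_x(p)\ge1/(4\beta(p))$, and so
$$\theta_x(p')\le\theta_x(p)+u(p,p')\le\theta_x(p)+\frac{\log2}{\beta(p)}\le4\theta_x(p).$$

### The flow

The process $\Sigma_t=\sum_{(s,x)\in\pi,\,s\le t}(x,x)$ is a driftless subordinator with finite mean. On $[0,r]$ we have $\psi_x\le r^2(x,x)/2$ and $0\le\psi_x'\le r(x,x)$.

If we keep only the atoms with $(x,x)>\varepsilon$, then (1) is solved by composing finitely many maps $F_x$ and $q\mapsto q/(1+asq/2)$. By Gronwall's inequality for the integrator $at+\Sigma_t$, these solutions converge locally uniformly as $\varepsilon\to0$. The limit is the unique solution of (1) with values in $[0,r]$. Passing to the limit in (2) and (3) gives
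$$X^r_t\le X_t^{\lambda r}\le\lambda X^r_t\quad(\lambda\ge1),\qquad\frac{at}2\le\frac1{X_t^r}-\frac1r\le\frac{at}2+\Sigma_t.\tag{7}$$
Thus $X_t\in(0,\infty]$ is well defined and nonincreasing, and $X_{0+}=\infty$.

Write $\Phi_{s,t}(r)$ for the solution started from $r$ at time $s$. By (7) it is continuous in $r$. Hence $X_t=\Phi_{s,t}(X_s)$ for $t\ge s$ whenever $X_s<\infty$.

The process $X^r$ is strong Markov. For continuous piecewise $C^1$ functions $g$, Dynkin's formula holds with
$$\mathcal Lg(q)=-\tfrac a2q^2g'(q-)+\int[g(F_x(q))-g(q)]\,\nu(dx).$$

Let $T^r_q=\inf\{t:X^r_t\le q\}$ and $T_q=\sup_rT^r_q$. Then $X_t\le q$ if and only if $t\ge T_q$. Taking $g(q)=q$ gives
$$E\int_0^t\psi(X^r_s)\,ds=r-EX^r_t,\qquad\text{and hence}\qquad ET^r_q\le r/\psi(q).\tag{8}$$

By (8) and the strong Markov property, the expected time spent in $(p,2p]$ is at most $2/\beta(p)$. By (4), this is at most $4u(p,2p)$. Suppose that $g\ge0$ satisfies $g(p')\le Cg(p)$ whenever $p'/p\in[\frac12,2]$. Summing over dyadic intervals then gives
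$$E\int_0^{T_q^r}g(X^r_t)\,dt\le4C\int_q^\infty\frac{g(p)}{\psi(p)}\,dp.\tag{9}$$

## 3. Proof of Theorem 3

We first show that, for almost every $\pi$ and all $n$ and $t$,
$$E\big[(N^n_t/X^n_t-1)^2\,\big|\,\pi\big]\le e^{20/X^n_t}-1.\tag{10}$$

**One event.** Let $K$ be the number of blocks left when an event $x$ acts on $n$ blocks. Then
$$EK=n(1-|x|)+\sum_i\big(1-(1-x_i)^n\big).$$
For $y\in[0,1]$ we have $0\le e^{-ny}-(1-y)^n\le ny^2e^{-ny}$. For $y\ge0$ we have $y^2e^{-y}\le2\min\{1-e^{-y},\,e^{-y}-1+y\}$. Therefore
$$0\le EK-F_x(n)\le\tfrac2n\min\{F_x(n),\psi_x(n)\}\le2z_x(n).$$

The Efron–Stein inequality [3, Theorem 3.1] states that $\operatorname{Var}K\le\sum_jE(K-Z_j)^2$ whenever each $Z_j$ is a function of the colours other than the $j$th. Let $K_j$ be the number of distinct colours among those.

Taking $Z_j=K_j$ bounds the variance by the expected number of uniquely coloured blocks. This is at most $EK\le3F_x(n)$. Taking $Z_j=K_j+1$ bounds it by the expected number of the other blocks. This is at most $2(n-EK)\le2\psi_x(n)$. Since $F_x(n)+\psi_x(n)=n$, we obtain
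$$\operatorname{Var}K\le6F_x(n)z_x(n).$$

For $q>0$ put $R=n/q$, $\rho=\max(1,R)$ and $d=1/F_x(q)-1/q=z_x(q)/F_x(q)$. By (2), the ratio $F_x(n)/F_x(q)$ lies between $1$ and $R$, and $z_x(n)\le\rho z_x(q)$. Hence
$$E\Big(\frac K{F_x(q)}-1\Big)^2\le(|R-1|+2\rho d)^2+6\rho^2d\le(R-1)^2+\rho^2(10d+4d^2).$$
Since $\rho^2\le2(1+(R-1)^2)$, it follows that
$$1+E\Big(\frac K{F_x(q)}-1\Big)^2\le\big(1+(R-1)^2\big)e^{20d}.$$

**Iteration.** Keep only the atoms with $(x,x)>\varepsilon$, and condition on them. Write $N=N^n_t$, $X=X^n_t$ and $R=N/X$. Between atoms, $1/X$ grows at rate $a/2$, and $(R-1)^2$ has drift
$$-aN(R-1)^2+aR(R-1)+\frac{aN(N-1)}{2X^2}\le\tfrac32aR^2\le3a\big(1+(R-1)^2\big).$$
Together with the one-event bound, this shows that $(1+(R-1)^2)e^{-20/X}$ is a supermartingale. This proves (10) for the truncated process.

An atom gives two of the first $n$ blocks the same colour with probability at most $\binom n2(x,x)$. As $\Sigma_t<\infty$, the truncated block count equals $N^n$ on $[0,t]$ for all small $\varepsilon$. Fatou's lemma gives (10).

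**Infinitely many blocks.** If $X_t=\infty$, then (10) shows that $N_t^n/X_t^n\to1$ in conditional probability, so $N_t=\infty$. If $X_t<\infty$, Fatou's lemma gives
$$E[(N_t/X_t-1)^2\mid\pi]\le e^{20/X_t}-1,\tag{11}$$
so $N_t<\infty$. This proves the first assertion. In particular, the coalescent comes down from infinity if and only if $T_q\to0$ a.s. as $q\to\infty$.

Assume that it does. By Fatou's lemma, (11) also holds for left limits. Fix $\lambda>1$ and put $s_j=T_{\lambda^j}$. These times are determined by $\pi$.

If $[s_{j+1},s_j)$ is nonempty, then $X$ takes values in $(\lambda^j,\lambda^{j+1}]$ on it. By (11), Chebyshev's inequality and the Borel–Cantelli lemma, $N/X\to1$ a.s. along the endpoints $s_{j+1}$ and $s_j-$ of these nonempty intervals. By monotonicity, all limit points of $N_t/X_t$ lie in $[1/\lambda,\lambda]$. Letting $\lambda\downarrow1$ gives $N_t/X_t\to1$.

Finally, a driftless subordinator satisfies $\Sigma_t/t\to0$ a.s. as $t\downarrow0$ [2, Chapter III]. So (7) gives $tX_t\to2/a$. ∎

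From now on we may replace $N$ by $X$ in every statement about speeds.

## 4. Proof of Theorem 1

### Two martingale inequalities

For $q\le r<\infty$ put $b=\beta(q)$ and
$$\eta_t=b\,[u(X^r_t,r)-t],\qquad\sigma=T^r_q\wedge\inf\{t:|\eta_t|\ge1\}.$$
By (1),
$$\eta_t=\sum_{(s,x)\in\pi,\ s\le t}b\,\theta_x(X^r_{s-})-\int_0^t\!\!\int\frac{b\,z_x(X^r_s)}{\beta(X^r_s)}\,\nu(dx)\,ds.\tag{12}$$
We have $\sigma\le u(q,r)+1/b$. Since $\eta$ has no negative jumps, $\eta_\sigma\ge-1$.

Let $G(y)=(1+\min(y,2))^2-1$. This function is bounded and nondecreasing on $[-1,\infty)$.

**Lemma 7.**

(a) $E\int_0^\sigma H_q(X^r_t)\,dt\le EG(\eta_\sigma)$.

(b) If $\beta(r)\le2\beta(q)$, then $Ee^{-4\eta_\sigma}\ge1$.

*Proof.* Before time $\sigma$ we have $|\eta|<1$ and $p:=X^r_t\in(q,r]$. Write $z=z_x(p)$ and $\theta=\theta_x(p)$.

(a) Put $\xi=\min(1,b\theta)$. Then $\xi\ge bz/\beta(p)$ by (5), and $G'(\eta)\ge0$. Hence
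$$G(\eta+b\theta)-G(\eta)\ge G'(\eta)\xi+\xi^2\ge G'(\eta)\frac{bz}{\beta(p)}+\xi^2.$$
By (12), the drift of $G(\eta)$ is at least $H_q(p)$. Since $G(\eta_0)=0$, (a) follows.

(b) Put $c=4b/\beta(p)\ge2$. By (12), the stopped process $e^{-4\eta}$ is a submartingale provided that $1-e^{-4b\theta}\le cz$. This is clear if $cz\ge1$. Otherwise, by (5) and $c^{k-1}\ge k$,
$$4b\theta\le\frac{cz}{1-z}\le\sum_{k\ge1}\frac{(cz)^k}k=-\log(1-cz).\qquad∎$$

### Clocks

Suppose the coalescent comes down from infinity. Call a nonincreasing function $m:(0,\infty)\to(0,\infty)$ a *clock* if $X_{m(q)}/q\to1$ in probability as $q\to\infty$. Necessarily $m(q)\to0$. Put $m(q,r)=m(q)-m(r)$.

We write $o_P(1)$ for a quantity that tends to $0$ in probability as $q\to\infty$, **uniformly in $r\ge q$**.

**Lemma 8.** Let $m$ be a clock.

(a) $X^r_{m(q,r)}/q=1+o_P(1)$.

(b) If $q\to\infty$ and $q'/q\to1$, then $\beta(q)\,m(q,q')\to0$.

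(c) $X^r_{T^r_q}/q=1+o_P(1)$, and $\beta(q)[\sigma-m(X^r_\sigma,r)]=o_P(1)$.

*Proof.* (a) The variable $X^r_{m(q,r)}$ has the law of $\Phi_{m(r),m(q)}(r)$. By (7), the ratio of the latter to $X_{m(q)}$ lies between $1$ and $r/X_{m(r)}$.

(b) By symmetry and (2), we may assume $q'\ge q$. Put $\tau=m(q,q')$. By (a), $X^{q'}_\tau/q\to1$ in probability, and this ratio is bounded. So (8) gives
$$\tau\,\psi(q/2)\,P(X^{q'}_\tau\ge q/2)\le q'-EX^{q'}_\tau=o(q).$$
Now use $\psi(q/2)\ge q\beta(q)/4$.

(c) Let $\lambda=\lambda(q)\downarrow1$ sufficiently slowly. By (a), with probability tending to one uniformly in $r$,
$$q/\lambda^2<X^r_{m(q/\lambda,r)}<q,\qquad\text{and}\qquad X^r_{m(\lambda q,r)}>q\ \text{ if }r\ge\lambda q.$$
On this event $X^r_{T^r_q}>q/\lambda^2$, which proves the first claim. On the same event $m(\lambda q,r)\le T^r_q\le m(q/\lambda,r)$, the lower bound being trivial if $r<\lambda q$. By (b),
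$$\beta(q)[T^r_q-m(q,r)]=o_P(1).$$

Apply this with level $q/2$, first at time $0$ and then at time $\sigma$. The second application uses the strong Markov property on the event $\{X^r_\sigma\ge q/2\}$, whose probability tends to one. We obtain
$$\beta(q)[T^r_{q/2}-m(q/2,r)]=o_P(1),\qquad\beta(q)[T^r_{q/2}-\sigma-m(q/2,X^r_\sigma)]=o_P(1).$$
Subtracting proves the second claim. ∎

### Proof that 1 implies 2

Let $w$ be a speed in probability. Then $P(N_t<\infty)\to1$ as $t\downarrow0$, so the coalescent comes down from infinity.

Let $m(q)$ be the smallest median of $T_q$. It is positive and nonincreasing, and tends to $0$. Since $X$ has no fixed jump times, each of the events $\{X_{m(q)}\le q\}$ and $\{X_{m(q)}\ge q\}$ has probability at least $1/2$. Hence $w(m(q))/q\to1$, and $m$ is a clock.

Put $D(p,r)=u(p,r)-m(p,r)$, so that $D(p,r)=D(p,q)+D(q,r)$. By (4) and Lemma 8(b),
$$\beta(q)D(q',q)\to0\qquad\text{if }q\to\infty\text{ and }q'/q\to1.\tag{13}$$
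We claim that
$$\sup\{\beta(q)|D(q,r)|:r\ge q,\ \beta(r)\le2\beta(q)\}\to0\qquad\text{as }q\to\infty.\tag{14}$$

Suppose not. Then there are $\varepsilon\in(0,\frac12)$ and a sequence of pairs $q\le r$ with $q\to\infty$, $\beta(r)\le2\beta(q)$ and $\beta(r)|D(q,r)|>\varepsilon$. In each pair, replace $q$ by the supremum of those $p\in[q,r]$ for which $\beta(r)|D(p,r)|>\varepsilon$. Then
$$\beta(q)|D(p,r)|\le\varepsilon\qquad\text{for }q<p\le r.$$
Moreover $\beta(r)|D(q,r)|\to\varepsilon$, by (13) and $D(r,r)=0$. Along a subsequence, $\beta(q)D(q,r)\to c$ with $0<|c|\le\varepsilon$.

By Lemma 8(c),
$$\eta_\sigma=\beta(q)D(X^r_\sigma,r)+o_P(1).$$
On $\{\sigma<T^r_q\}$, the left side has modulus at least $1$, while the first term on the right has modulus at most $\varepsilon$. So $P(\sigma=T^r_q)\to1$. Lemma 8(c) and (13) now give $\eta_\sigma\to c$ in probability.

By bounded convergence, Lemma 7 yields both $G(c)\ge0$ and $e^{-4c}\ge1$. These force $c=0$, a contradiction. This proves (14).

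If $\beta$ were bounded, we could let $r\to\infty$ in (14) for a fixed large $q$. This would give $u(q)<\infty$, which is impossible for bounded $\beta$. So $\beta$ is unbounded. Put
$$q^{(i)}=\beta^{-1}(2^i\beta(q)),\qquad i\ge0.$$
Summing (14) over the intervals $[q^{(i)},q^{(i+1)}]$ shows that $u<\infty$ and $\beta(q)[u(q)-m(q)]\to0$.

By (4), for each fixed $\lambda>1$ and all large $q$ we then have $m(\lambda q)\le u(q)\le m(q/\lambda)$. Thus $u$ is a clock, which says that $v$ is a speed in probability.

### Proof that 2 implies 3

Apply Lemma 8 with $m=u$. Part (c) says that $\eta_\sigma=o_P(1)$. By Lemma 7(a),
$$\sup_{r\ge q}E\int_0^\sigma H_q(X^r_t)\,dt\to0.$$

Let $2q\le p\le r$ and $t=u(p,r)$. By Lemma 8(a), for all large $q$ the event $\{|\eta_\sigma|<1,\ p/2<X^r_t<2p\}$ has probability at least $1/2$. On this event $t<T^r_q=\sigma$, and $H_q(X^r_t)\ge H_q(p)/16$ by (6). Therefore
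$$E\int_0^\sigma H_q(X^r_t)\,dt\ge\frac1{32}\int_{2q}^r\frac{H_q(p)}{\psi(p)}\,dp.$$
Let $r\to\infty$ and use $H_{2q}\le4H_q$. This gives $J(2q)\to0$.

### Proof that 3 implies 1

With $b=\beta(q)$, put
$$\tilde H_q(p)=\int\min\{1,b\theta_x(p)\}\min\{1,\beta(p)\theta_x(p)\}\,\nu(dx).$$
Then $\tilde H_q(p)\ge H_q(p)$ for $p\ge q$.

For $y>0$ and an integer $j\ge0$,
$$\min(1,y)\min(1,2^{j+1}y)\le2\sum_{i=0}^j2^{-i}\min(1,2^iy)^2.$$
Indeed, a single term suffices: take $i=0$ if $y\ge1$, take $i=j$ if $2^jy\le1$, and otherwise take the $i$ with $1\le2^iy<2$. Applying this with $y=b\theta_x(p)$ for $p\in[q^{(j)},q^{(j+1)})$ gives
$$\int_q^\infty\frac{\tilde H_q(p)}{\psi(p)}\,dp\le2\sum_{i\ge0}2^{-i}J(q^{(i)})\to0.$$
By (2), (6) and (9), the quantity $A=E\int_0^{T^r_q}\tilde H_q(X^r_t)\,dt$ tends to $0$ uniformly in $r$.

Split (12), stopped at $T_q^r$, into three parts.

- The sum of the jumps larger than $1$. It is nonzero with probability at most $A$.
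- The compensated sum of the other jumps. It is a martingale with second moment at most $A$.
- The remaining drift. By (5) and $bz_x(p)/\beta(p)\le1$, its density has modulus at most $\tilde H_q(X_t^r)$. So its expected total variation is at most $A$.

With Doob's inequality, this gives $\sup_{t\le T^r_q}|\eta_t|=o_P(1)$.

The level $q$ lies between $X^r_{T^r_q}$ and $X^r_{T^r_q-}$. Hence $b\,|T^r_q-u(q,r)|\le\sup_{t\le T_q^r}|\eta_t|$. Letting $r\to\infty$, we get $\beta(q)[T_q-u(q)]\to0$ in probability. In particular, the coalescent comes down from infinity.

By (4), for each $\lambda>1$ we have $T_{\lambda q}\le u(q)<T_{q/\lambda}$ with probability tending to one. This means that $q/\lambda<X_{u(q)}\le\lambda q$. So $v$ is a speed in probability. ∎

## 5. Proof of Theorem 2

By Theorem 1, we may assume $u<\infty$. We must show that (AS) holds if and only if $X_t/v(t)\to1$ a.s.

Put $t_k=u(q_k)$ and $I_k=(t_{k+1},t_k]$. On $I_k$ we have $2^k\le\beta(v(t))\le2^{k+1}$. The values $z_x(v(t))$, over atoms $(t,x)$ with $t\in I_k$, form a Poisson process with intensity $\mu_k$. From the definition of $\mu_k$,
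$$\int z\,\mu_k(dz)\le\log(q_{k+1}/q_k)<\infty.\tag{15}$$
Call $(t,x)$ *$\varepsilon$-small* if $z_x(v(t))\le\varepsilon$.

### Sufficiency

Fix $\varepsilon<1/200$ and put $h_k=\min\{h_k(\varepsilon),k\}$. Then $\sum e^{-\varepsilon h_k}<\infty$, so $h_k\to\infty$. Since $\phi(hz)/h$ increases in $h$,
$$\int_{(0,\varepsilon]}\phi(h_kz)\,\mu_k(dz)\le\varepsilon h_k,\qquad\text{and so}\qquad\int_{(0,\varepsilon]}z^2\,\mu_k(dz)\le\frac{2\varepsilon}{h_k}\to0.\tag{16}$$

Fix $n$. For $t\ge t_n$ put $Y_t=\Phi_{t_n,t}(q_n)$ and $\zeta_t=u(Y_t)-t$. Then $\zeta_{t_n}=0$, and $\zeta$ evolves as in (12) with $b=1$. Let $\tau$ be the first exit time of $Y/v$ from $(\frac12,2)$.

Let $k<n$ and $t\in I_k$ with $t\le\tau$. Write $z=z_x(v(t))$ and $p=Y_{t-}$. By (2), $z_x(p)\le2z$ and $\beta(p)\ge2^{k-1}$. So $2^kz_x(p)/\beta(p)\le2$ always. If $z\le\varepsilon$, then (5) gives
$$2^k\theta_x(p)\le8z,\qquad0\le2^k\Big[\theta_x(p)-\frac{z_x(p)}{\beta(p)}\Big]\le16z^2.$$

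Let $M^k$ be the compensated sum of $\xi=2^k\theta_x(Y_{t-})/8$ over the $\varepsilon$-small atoms with $t\in I_k$ and $t\le\tau$. The processes
$$\exp\Big(\pm h_kM^k-\iint\phi(\pm h_k\xi)\,d\nu\,dt\Big)$$
are nonnegative local martingales, where the double integral runs over the same pairs $(t,x)$ up to the current time. Since $\phi(\pm h_k\xi)\le\phi(h_kz)$, the maximal inequality and (16) give
$$P(\sup|M^k|>2\varepsilon)\le2e^{-\varepsilon h_k}.$$

Suppose that all atoms in $I_k$ are $\varepsilon$-small. Up to time $\tau$, the process $2^k(\zeta_t-\zeta_{t_{k+1}})$ then differs from $8M^k_t$ on $I_k$ by at most
$$16\int_{(0,\varepsilon]}z^2\,d\mu_k+2\mu_k((\varepsilon,1)).$$
This is at most $\varepsilon$ for large $k$.

Now take $l$ large and $n>l$. Put $\rho_l=\sum_{k\ge l}[\mu_k((\varepsilon,1))+2e^{-\varepsilon h_k}]$. With probability at least $1-\rho_l$, for all $l\le k<n$ and all $t\in I_k$ with $t\le\tau$,
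$$|\zeta_t|\le\sum_{j\ge k}17\varepsilon2^{-j}\le\frac{68\varepsilon}{\beta(v(t))}.$$
By (4), $Y_t/v(t)$ then lies in $B=[1-68\varepsilon,(1-68\varepsilon)^{-1}]\subset(\frac12,2)$. This forces $\tau>t_l$.

The process $Y_{t_n+\cdot}$ has the law of $X^{q_n}$. So the event
$$\{X^{q_n}_t/v(t+t_n)\in B\text{ for all }0\le t\le t_l-t_n\}$$
has probability at least $1-\rho_l$. With at least this probability it occurs for infinitely many $n$, and then $X_t/v(t)\in B$ for all $0<t<t_l$. Let $l\to\infty$ and then $\varepsilon\to0$.

### Necessity

Suppose $X_t/v(t)\to1$ a.s. Fix $\varepsilon>0$ and put $\delta=\min(\varepsilon,1)/20$.

Near time $0$, an atom that is not $\delta$-small would give $X_t/X_{t-}\le1-\delta/2$. Since $v$ is continuous, a.s. no such atom lies near $0$. By (15), each $I_k$ contains finitely many such atoms. Their total number is a Poisson variable that is a.s. finite, so
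$$\sum_k\mu_k((\delta,1))<\infty.$$

Put $\tilde v=e^{-\delta}v$. On $\bar I_k$, let $S$ be the compensated sum of $z_x(\tilde v(t))$ over the $\delta$-small atoms, with $S_{t_{k+1}}=0$. Almost surely, $|\log(X/v)|\le\delta$ on $\bar I_k$ for all large $k$. For such $k$ and $s<t$ in $\bar I_k$,
$$\begin{aligned}\int_s^t\beta(v)+2\delta\ \ge\ \log\frac{X_s}{X_t}&=\frac a2\int_s^tX-\sum_{(t',x)\in\pi,\ s<t'\le t}\log\big(1-z_x(X_{t'-})\big)\\&\ge S_t-S_s+\int_s^t\beta(\tilde v)-\mu_k((\delta,1)).\end{aligned}$$
The last step uses $X\ge\tilde v$ and the monotonicity of $z_x$.

The function $\ell(y)=\log\beta(e^y)$ is increasing and 1-Lipschitz. Substituting $y=\log v(t)$ gives
$$\int_{I_k}[\beta(v)-\beta(\tilde v)]\,dt\le\int_{\log q_k}^{\log q_{k+1}}[\ell(y)-\ell(y-\delta)]\,dy\le\delta(\log2+\delta)\le\delta.$$
Hence only finitely many of the events
$$E_k=\{S_t-S_s>4\delta\text{ for some }s<t\text{ in }\bar I_k\}$$
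occur. These events are independent, so their probabilities $P_k$ are summable.

The process $S$ has independent increments and jumps of size at most $\delta$. Restart it each time it has risen by more than $4\delta$. Each completed stage contributes at most $5\delta$, and each stage is completed with conditional probability at most $P_k$. Hence $P(S_{t_k}>5\delta j)\le P_k^{\,j}$ for $j\ge1$. Consequently,
$$Ee^{2hS_{t_k}}\le2e^{10\delta h}\qquad\text{whenever }h\ge0\text{ and }P_ke^{10\delta h}\le\tfrac12.$$
Since $z_x(\tilde v)\ge z_x(v)/2$, the exponential formula for Poisson sums gives, for such $h$,
$$\int_{(0,\delta]}\phi(hz)\,\mu_k(dz)\le\log Ee^{2hS_{t_k}}\le\log2+\varepsilon h/2.$$

Put $\rho_k=P_k+\mu_k((\delta,1))+2^{-k}$, which is summable, and take $h=\varepsilon^{-1}\log(1/\rho_k)$. For large $k$ we have $P_ke^{10\delta h}\le\rho_k^{1/2}\le\frac12$, and
$$\int_{(0,\varepsilon]}\phi(hz)\,\mu_k(dz)\le\log2+\frac{\varepsilon h}2+\rho_ke^{\varepsilon h}\le\varepsilon h.$$
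Thus $e^{-\varepsilon h_k(\varepsilon)}\le\rho_k$ for large $k$, and (AS) holds. ∎

## 6. Proof of Theorem 4

We prove the two bounds
$$P(X_t\le2^{l-1})\le256\,\kappa_l\,t,\qquad ET_{2^l}\le8/\kappa_l.\tag{17}$$

Write $U\gamma(j)=\sum_{i\le j}c(i,j)\gamma_i$, with $U\gamma(j)=0$ for $j<0$. The energy of $\gamma$ is $\mathcal E(\gamma)=\sum_j\gamma_jU\gamma(j)$. For $j>i$, the kernel $c(i,j)$ is nonincreasing in $j$. Also
$$c(i,i+1)=\nu\{z_x(2^{i+1})\ge\tfrac12\}\le2\beta(2^{i+1})\le4c(i,i).\tag{18}$$

**First bound.** Let $\gamma$ be admissible for $\kappa_l$, with energy $\mathcal E$. Let $\gamma'$ be its restriction to $\{j:U\gamma(j)\le2\mathcal E\}$. By Markov's inequality, $\gamma'$ has mass at least $1/2$.

Given $j$, let $j'$ be the largest point of the support of $\gamma'$ with $j'\le j$. By monotonicity and (18),
$$U\gamma'(j)\le4U\gamma'(j')\le8\mathcal E.$$
If there is no such point, then $U\gamma'(j)=0$.

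Let $\chi_i$ rise linearly from $0$ at $2^{i-1}$ to $1$ at $2^i$, and be constant on either side. For $q\in[2^j,2^{j+1})$:

- if $i<j$, then $-\mathcal L\chi_i(q)\le c(i,j)$;
- if $i\in\{j,j+1\}$, then $-\mathcal L\chi_i(q)\le2^{1-i}\psi(q)\le8c(i,i)$;
- if $i>j+1$, then $\mathcal L\chi_i(q)=0$.

So $g=\sum\gamma'_i\chi_i$ satisfies $-\mathcal Lg(q)\le8[U\gamma'(j)+U\gamma'(j+1)]\le128\,\mathcal E$. The function $g$ is nondecreasing, vanishes on $(0,2^{l-1}]$, and satisfies $g(r)\ge1/2$ for large $r$. For such $r$, Dynkin's formula gives $P(X^r_t\le2^{l-1})\le256\,\mathcal Et$. Since $X_t\ge X_t^r$, the first bound follows.

**Second bound.** Assume $\kappa_l>0$. Put $\gamma_j=0$ for $j<l$, and for $j\ge l$ define recursively
$$\gamma_j=\frac1{c(j,j)}\Big(1-\sum_{i<j}c(i,j)\gamma_i\Big)_+.$$
Then $U\gamma(j)\ge1$ for $j\ge l$, with equality when $\gamma_j>0$. An initial segment of $\gamma$ with mass $M$ therefore has energy $M$, so $\kappa_lM^2\le M$. Thus $\sum\gamma_j\le1/\kappa_l$.

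Let $\tilde\chi_i$ vanish up to $2^{i-1}$, have slope $2^{-i}$ on $[2^{i-1},2^{i+2}]$, and be constant afterwards. Then $0\le\tilde\chi_i\le4$ and $-\mathcal L\tilde\chi_i\ge0$. Let $q\in[2^j,2^{j+1})$ with $j\ge l$.

- If $i\le j-2$, then $F_x(2^j)\le2^i$ implies $F_x(q)\le2^{i+1}$. So $-\mathcal L\tilde\chi_i(q)\ge2c(i,j)$.
- If $i\in\{j-1,j\}$, the slope is $2^{-i}$ throughout $[q/2,q]$. Since $\min(\psi_x(q),q/2)\ge\psi_x(q)/2$, we get $-\mathcal L\tilde\chi_i(q)\ge2^{-i-1}\psi(q)\ge c(i,j)/2$, using (18) when $i=j-1$.

So $g=\sum\gamma_i\tilde\chi_i$ satisfies $0\le g\le4/\kappa_l$, and $-\mathcal Lg\ge1/2$ on $[2^l,\infty)$. Dynkin's formula gives $ET^r_{2^l}\le8/\kappa_l$. Letting $r\to\infty$ proves (17).

**Conclusion.** The sequence $\kappa_l$ is nondecreasing. If it tends to infinity, then $T_q\to0$ a.s. If it is bounded, then $P(X_t<\infty)\le256\,t\sup_l\kappa_l<1$ for small $t$.

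If $\kappa_0>0$, then $T_1<\infty$ a.s. If $\kappa_0=0$, then $T_{1/2}=\infty$ a.s. By (8), the flow falls below $1/2$ from every finite state, so in this case $X$ stays infinite. Theorem 3 transfers all four statements to $N$. ∎

Keeping only the diagonal terms in $\kappa_l$ gives $(\sum_{j\ge l}1/\beta(2^j))^{-1}$, which tends to infinity exactly when $u<\infty$. The off-diagonal terms contribute at most $\nu(|x|\ge\frac12)$, which is finite under (R). So Theorem 4 reduces to the known criterion in the regular case.

## 7. Special cases and examples

**Proof of Corollary 5.** (a) Put $\rho_k=\varepsilon^{-2}V_k+2^{-k}$ and $h=\varepsilon^{-1}\log(1/\rho_k)$. Then $\mu_k((\varepsilon,1))\le\rho_k$. For large $k$ and $z\le\varepsilon$ we have $\phi(hz)\le(z/\varepsilon)^2e^{\varepsilon h}$. Hence $\int_{(0,\varepsilon]}\phi(hz)\,d\mu_k\le1\le\varepsilon h$. So $e^{-\varepsilon h_k(\varepsilon)}\le\rho_k$ for large $k$, and (AS) holds.

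(b) By (5), $H_q(p)\asymp(\beta(q)/\beta(p))^2\int z_x(p)^2\,\nu(dx)$ for $p\ge q$. Hence $J(q_k)\asymp\sum_{j\ge k}4^{k-j}V_j$. Also $J(q)\le4J(q_k)$ for $q\in[q_k,q_{k+1}]$. Thus $J\to0$ if and only if $V_k\to0$. ∎

**Proof of Proposition 6.** Put $\omega(y)=(e^{-y}-1+y)/y\asymp\min(1,y)$. Then
$$\nu\{x^n\}=2^{\alpha n}/f_n,\qquad z_{x^n}(q)=f_n\,\omega(q2^{-n}),\qquad\beta(q)=\sum_n2^{\alpha n}\omega(q2^{-n})\asymp q^\alpha\quad(q\ge1).$$
This proves the claims about $v$ and (R).

With $n_k=\lceil k/\alpha\rceil$, we have $q_k\asymp2^{n_k}$ and $|I_k|\asymp2^{-k}$. Therefore
$$V_k\asymp\sum_n2^{\alpha(n-n_k)}\min(1,4^{n_k-n})\,f_n.$$
So $V_k\to0$ if and only if $f_n\to0$, and Corollary 5(b) gives the third claim.

For the second claim we may now assume $f_n\to0$. Only finitely many $f_n$ exceed a given $\varepsilon$, so $\mu_k((\varepsilon,1))=O(2^{-k})$.

For large $k$, the term $n=n_k$ gives $\int_{(0,\varepsilon]}z^2d\mu_k\ge cf_{n_k}$, with $c>0$ independent of $\varepsilon$. Thus $h_k(\varepsilon)\le2\varepsilon/(cf_{n_k})$. So (AS) implies $\sum_ke^{-\varepsilon'/f_{n_k}}<\infty$ for every $\varepsilon'>0$. The terms are nonincreasing, hence $o(1/k)$. It follows that $f_{n_k}\log k\to0$, and by monotonicity $f_n\log n\to0$.

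Conversely, suppose $f_n\log n\to0$ and take $h=2\varepsilon^{-1}\log k$. Split $\int_{(0,\varepsilon]}\phi(hz)\,d\mu_k$ according to $n$.

- For $n\ge\sqrt k$ we have $hz\le hf_n\to0$ uniformly. By (15), these terms contribute $o(h)$.
- The terms with $n<\sqrt k$ have total $\mu_k$-mass $O(2^{-k}4^{\sqrt k})$, because $f_n\ge2^{-n}$. Their integrand is at most $k^2$, so they contribute $o(1)$.

Hence $e^{-\varepsilon h_k(\varepsilon)}\le k^{-2}$ for large $k$, and (AS) holds. ∎

**The logarithmic series test is not necessary.** One might hope to replace Theorem 4 by a series test. Let $a=0$, let $\bar K_x(n)$ be the mean number of blocks left when $x$ acts on $n$ blocks, and put
$$L(n)=-n\int\log\big(\bar K_x(n)/n\big)\,\nu(dx).$$
As I recall it, $\sum1/L(n)<\infty$ is the sufficient condition that [5] conjectures to be necessary. I have not checked the wording of that conjecture, and claim only the following.

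**Proposition 9.** There is a Ξ with $\Xi(\{0\}\cup\Delta_f)=0$ whose coalescent comes down from infinity, although $\sum_{n\ge2}1/L(n)=\infty$.

*Proof.* Since $\sum1/(n\log n)$ diverges, we can choose increasing integers $m_j\ge16^j$ such that, for every $k\ge1$,
$$\sum_{2\le n\le\sqrt{m_{k+1}}}\frac1{n(2^{k+1}\log n+1)}\ge k.$$
Let $x^j$ have $m_j$ equal nonzero coordinates with sum $1-1/m_{j+1}$, and let $\nu=\sum_{j\ge1}2^j\delta_{x^j}$. Then $\Xi(\Delta)\le\sum2^j/m_j<\infty$.

We have $F_{x^j}(2m_{j+1})\le2+m_j\le2m_j$. Hence $ET_{2m_j}\le\sum_{i\ge j}2^{-i}\to0$, and the coalescent comes down from infinity.

On the other hand, $\bar K_x(n)\ge\max(1,F_x(n))$. By (3),
$$-\log\big(\bar K_{x^j}(n)/n\big)\le\min(\log n,\,n/m_j).$$
For $n\le\sqrt{m_{k+1}}$ this gives
$$\frac{L(n)}n\le2^{k+1}\log n+\sum_{j>k}2^jm_j^{-1/2}\le2^{k+1}\log n+1.$$
So $\sum1/L(n)\ge k$ for every $k$. ∎
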